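\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\El}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tQ}{\tilde Q}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\title{Nonlinear stability and instability of wave trains at Hopf and period-doubling boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study wave trains in general reaction-diffusion-advection systems on the real line at the threshold of a Hopf or period-doubling destabilization. The critical modes then interact through quadratic and cubic terms of the kind that cause blow-up in the nonlinear heat equation. We prove that, if their group velocities differ, the outcome is decided by one explicit number $\Lambda$ for each destabilizing mode. If all these numbers have negative real part, the wave train is nonlinearly stable against localized perturbations and small phase offsets. If one has positive real part, it is nonlinearly unstable in the $L^1$-distance modulo phase. In the stable case the destabilizing modes decay like $(t\log t)^{-1/2}$, but leave a wake in the phase, so that localized perturbations decay at the rate $t^{-1/4}$, which is optimal up to a logarithm. Neither gauge symmetry nor small amplitude is assumed. The proof combines pointwise estimates with normal form transforms in Bloch variables.
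\end{abstract}

\section{Introduction}

This paper is concerned with wave trains in systems of the form
\begin{equation}\label{RD}
u_t=Du_{xx}+Vu_x+f(u),\qquad t\ge0,\ x\in\R,\ u(x,t)\in\R^N,
\end{equation}
where $D,V$ are real matrices, $D+D^\top$ is positive definite and $f$ is smooth. A wave train is a spatially periodic traveling wave. After absorbing its speed into $V$ and rescaling $x$, it is a nonconstant $2\pi$-periodic equilibrium $u_*$ of~\eqref{RD}.

The spectrally stable wave trains of a model fill a region in the space of parameters and wave numbers, the Busse balloon. In its interior the spectrum touches the imaginary axis only at the origin, and nonlinear stability is well understood. On its boundary, also called the Eckhaus boundary, the spectrum does not decide the question. Rademacher and Scheel~\cite{RS} found that wave trains robustly lose stability in three ways: by a sideband, a Hopf or a period-doubling instability. In the last two cases additional diffusive modes are present. They do not stem from a symmetry, so their nonlinear terms carry no derivative.

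De Rijk and Schneider~\cite[\S8]{dRS} conjectured that the difference in group velocities between the critical modes can be used to prove nonlinear stability at a Hopf boundary. Bukieda~\cite{Buk} has recently proved such a result for the complex Ginzburg--Landau equation in two space dimensions, where cubic terms are irrelevant, and records the one-dimensional problem as open even for that equation.

We treat the one-dimensional problem for the general system~\eqref{RD}. The answer is a dichotomy: the conjectured stability holds under an explicit sign condition, and fails when the sign is reversed.

\subsection{Spectral assumptions}

Let $L=D\partial_x^2+V\partial_x+f'(u_*)$. For $\xi\in\R/\Z$, let $X_\xi$ be the space of $w\in L^2_{\rm loc}(\R,\mathbb C^N)$ with $w(x+2\pi)=e^{2\pi\ii\xi}w(x)$, and let $L(\xi)$ be $L$ acting on $X_\xi$. We write $\langle w_1,w_2\rangle$ for the mean value of $\bar w_1\cdot w_2$ over $\R$, so that different spaces $X_\xi$ are orthogonal. Let $n\ge1$ and $J=\{-n,\dots,n\}$.

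\begin{itemize}
\item[(H1)] There are distinct points $\theta_j=(\xi_j,\omega_j)\in\R/\Z\times\R$, $j\in J$, with $\theta_0=0$, $\theta_{-j}=-\theta_j$ and $\omega_j>0$ for $j\ge1$, such that $\ii\omega_j$ is an algebraically simple eigenvalue of $L(\xi_j)$. All other eigenvalues of all $L(\xi)$ have negative real part. The eigenvalue of $L(\xi_j+\zeta)$ near $\ii\omega_j$ is $\ii\omega_j+\lambda_j(\zeta)$, where
\[
\lambda_j(\zeta)=\ii c_j\zeta-d_j\zeta^2+O(\zeta^3),\qquad c_j\in\R,\quad \Re d_j>0 .
\]
\item[(H2)] The velocities $c_0,c_1,\dots,c_n$ are pairwise different.
\item[(H3)] $2\theta_l\ne\theta_j$ and $3\theta_l\ne\theta_j$ for all $j,l\ge1$.
\end{itemize}

Since $L$ is real, $c_{-j}=c_j$ and $d_0$ is real. The generic Hopf boundary has $n=1$. A reflection-symmetric stationary pattern with $2\xi_1\ne0$ has $n=2$, $\theta_2=(-\xi_1,\omega_1)$, $c_2=-c_1$ and $c_0=0$. In both cases (H3) holds automatically.

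\subsection{The effect of different group velocities}

Let $Q_j,\tQ_j\in X_{\xi_j}$ be the critical eigenfunctions of $L(\xi_j)$ and its adjoint, with $\langle\tQ_j,Q_j\rangle=1$, $Q_0=u_*'$ and $Q_{-j}=\bar Q_j$. Let $f''$ and $f'''$ denote the derivatives of $f$ at $u_*(x)$, extended complex multilinearly. For $j\ge1$ put
\begin{equation}\label{gamma}
\gamma_j=-\langle\tQ_0,f''(Q_j,\bar Q_j)\rangle\in\R ,
\end{equation}
and let $P,H_j\in X_0$, both orthogonal to $\tQ_0$, and $K_j\in X_{2\xi_j}$ be the solutions of
\begin{equation}\label{PHK}
\begin{gathered}
LP=2Du_*''+(V-c_0)u_*',\qquad -LH_j=f''(Q_j,\bar Q_j)+\gamma_ju_*',\\
(2\ii\omega_j-L)K_j=\tfrac12f''(Q_j,Q_j).
\end{gathered}
\end{equation}
They exist and are unique by (H1) and (H3); for $P$ see~\S\ref{sec:amp}. Define
\begin{align*}
\alpha_j&=\langle\tQ_j,\ f''(P,Q_j)-2DQ_j''-(V-c_0)Q_j'\rangle,\\
\beta_j&=\langle\tQ_j,\ f''(Q_j,H_j)+f''(\bar Q_j,K_j)+\gamma_jQ_j'+\tfrac12f'''(Q_j,Q_j,\bar Q_j)\rangle,
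\end{align*}
and, with the principal square root,
\begin{equation}\label{Lambda}
\kappa_j=\beta_j+\frac{\alpha_j\gamma_j}{c_j-c_0},\qquad
\Lambda_j=\frac{\kappa_j}{4\pi|d_j|\sqrt{2+d_j/\bar d_j}} .
\end{equation}
Here $\beta_j$ is the Landau coefficient of a spatially extended Hopf mode. The second term in $\kappa_j$ is the feedback from the change in wave number that a localized packet carries along. Rescaling $Q_j$ multiplies $\Lambda_j$ by a positive number.

We allow initial data with a phase modulation $h$ that may have different limits at $\pm\infty$:
\begin{equation}\label{data}
u_0(x+h(x))=u_*(x)+v_0(x),\qquad
\eps:=\|h\|_\infty+\sum_{i=0}^4\big\|(1+|x|)^{5/4}\partial_x^i(h',v_0)\big\|_\infty ,
\end{equation}
with $h',v_0\in C^4$. Throughout the paper $\tau=1+t$ and
\[
g_j=\frac1{\sqrt\tau}\Big(1+\frac{|x+c_jt|}{\sqrt\tau}\Big)^{-5/4},\qquad g=\sum_{j=0}^ng_j,\qquad
\G_j=\frac{e^{-(x+c_jt)^2/(4d_j\tau)}}{\sqrt{4\pi d_j\tau}} .
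\]
We also write $M_j(\phi)=\int_\R\overline{\tQ_j}\cdot\phi\,\de x$.

\begin{theorem}\label{thm1}
Assume {\rm(H1)--(H3)} and $\Re\Lambda_j<0$ for $j=1,\dots,n$. There are $C,\eps_0>0$ such that, for data~\eqref{data} with $0<\eps\le\eps_0$, the solution of~\eqref{RD} is global. Moreover, there is a phase $\psi(x,t)$ such that $v(x,t)=u(x+\psi(x,t),t)-u_*(x)$ has the following properties.
\begin{itemize}
\item[(i)] For all $x\in\R$ and $t\ge0$ we have $|\psi|\le C\eps$ and $|v|+|\psi_x|+|\psi_t|\le C\eps g$.
\item[(ii)] There are complex functions $m_j(t)$ with $|m_j(t)|\le C(\eps^{-2}+\log\tau)^{-1/2}$ and
\[
\Big\|v-\psi_xP-2\Re\sum_{j=1}^nm_j(t)e^{\ii\omega_jt}\G_jQ_j\Big\|_\infty\le\frac{C\eps}{\sqrt\tau\,\log(2+t)} .
\]
As $t\to\infty$, $|m_j(t)|^2\log t$ converges either to $0$ or to $1/(2|\Re\Lambda_j|)$. The second case occurs if $h=0$ and $|M_j(v_0)|\ge C\eps^2$.
\item[(iii)] If $h=0$, then $\|u(t)-u_*\|_\infty\le C\eps\tau^{-1/4}$. If in addition $n=1$, $\gamma_1\ne0$ and $|M_1(v_0)|\ge C\eps^2$, then
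\[
\liminf_{t\to\infty}\ t^{1/4}\log t\ \|u(t)-u_*\|_\infty>0 .
\]
\end{itemize}
\end{theorem}

Inside the Busse balloon, and for the linearized equation on its Hopf boundary, localized perturbations decay like $t^{-1/2}$. The slower rate in (iii) is a nonlinear effect.

\subsection{Instability for the opposite sign}

We measure the distance to the wave train modulo phase modulations by
\[
\dist(u)=\inf_{h\in C^1}\big(\|u(\cdot+h)-u_*\|_1+\|h'\|_1+\|h\|_\infty\big).
\]
Theorem~\ref{thm1}(i) gives $\dist(u(t))\le C\eps$ for all $t\ge0$. The next result shows that the sign condition is sharp.

\begin{theorem}\label{thm2}
Assume {\rm(H1)--(H3)} and $\Re\Lambda_j>0$ for some $j\ge1$. Let $\phi\in C_c^\infty(\R,\R^N)$ satisfy $M_j(\phi)\ne0$. There are $\eta_*,C>0$ such that, for all sufficiently small $\delta>0$, the solution with $u_0=u_*+\delta\phi$ satisfies $\dist(u(t))\ge\eta_*$ at some time $t\le e^{C/\delta^2}$.
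\end{theorem}

\subsection{Period doubling}

At a period-doubling boundary the additional mode is real.

\begin{theorem}\label{thm3}
Assume {\rm(H1)} with the two points $\theta_0=0$ and $\theta_1=(\frac12,0)$ in place of the $2n+1$ points, and let $c_1\ne c_0$. Take $Q_1,\tQ_1$ real, replace $f''(Q_1,\bar Q_1)$ by $\frac12f''(Q_1,Q_1)$ in the definitions of $\gamma_1$ and $H_1$, and put
\[
\beta_1=\langle\tQ_1,\ f''(Q_1,H_1)+\gamma_1Q_1'+\tfrac16f'''(Q_1,Q_1,Q_1)\rangle .
\]
Then Theorems~\ref{thm1} and~\ref{thm2} hold with $n=1$, with real $m_1$, and with $2\Re$ omitted in {\rm(ii)}. Here $\Lambda_1=\kappa_1/(4\sqrt3\pi d_1)$.
\end{theorem}

\subsection{Examples}

Both signs occur. Let $\Re d>0$, $c\in\R\setminus\{0\}$, $\gamma\in\R$ and $\beta\in\mathbb C$. Consider the following system for $(U,Y)\in\mathbb C^2\cong\R^4$:
\[
U_t=U_{xx}+(5-|U|^2-\ii\gamma|Y|^2)U,\qquad
Y_t=dY_{xx}+cY_x+(\ii+|U|^2-4+\beta|Y|^2)Y .
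\]
It has the wave train $(2e^{\ii x},0)$. The spectral curves are $-\zeta^2-4\pm\sqrt{16+4\zeta^2}$, the curve $\ii+\ii c\zeta-d\zeta^2$, and the conjugate of the latter. So (H1)--(H3) hold with $n=1$, $c_0=0$, $c_1=c$ and $d_1=d$. Normalizing $Q_1$ so that its amplitude is $Y$, we find $P=\frac14u_*$, $H_1=K_1=0$, $\alpha_1=2$, $\beta_1=\beta$ and $\gamma_1=\gamma$. Hence $\kappa_1=\beta+2\gamma/c$. Thus the wave train can be stable although $\Re\beta>0$, and reversing the drift can destabilize it. If $d$ is not real, $\Re\Lambda_1$ and $\Re\kappa_1$ can have opposite signs.

The complex Ginzburg--Landau equation takes the form~\eqref{RD} in a frame rotating with a plane wave. At a short-wave boundary with three quadratic tangencies, (H1) holds with $n=1$; by gauge symmetry the speed of the frame can be chosen so that $\omega_1\ne0$. Hypothesis (H2) is the difference in group velocities used in~\cite{Buk}. Theorems~\ref{thm1} and~\ref{thm2} therefore decide the one-dimensional problem posed there whenever $\Re\Lambda_1\ne0$.

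\subsection{Set-up}

In~\S\ref{sec:local} we introduce the phase and the amplitudes and discuss local existence. The mechanism is explained on a model in~\S\ref{sec:ill}. The core of the paper is~\S\ref{sec:red}, which reduces~\eqref{RD} to differential equations for the $m_j$. The three theorems are proved in~\S\S\ref{sec:p1}--\ref{sec:p3}, and~\S\ref{sec:out} lists what remains open.

\subsection{Earlier results and methods}

Inside the Busse balloon, nonlinear stability was proved with mode filters in Bloch space~\cite{Sch} and with spatio-temporal phase modulations~\cite{DSSS,JZ}. These results were extended to phase offsets in~\cite{JNRZ,SSSU} and to bounded perturbations in~\cite{dR}. We use both tools, and we recover regularity by passing to the forward-modulated perturbation, as in~\cite{Zum}. On the boundary, the sideband case was treated for the real Ginzburg--Landau equation in~\cite{GSWZ}.

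The closest earlier results are~\cite{Buk} and~\cite[Theorem~1.5]{dRS}. The latter proves global existence for a real two-component model, which is~\eqref{toy} below with $\gamma_0=0$. The form of $\kappa_j$ and the substitution $\tilde k=k-\mu|A|^2$ come from there. The sequel~\cite{dRS2} allows many components, but neither quadratic mixed terms nor cubic self-interactions. For the scalar Ginzburg--Landau equation with zero background, the factor $\sqrt{2+d/\bar d}$ and the logarithmic decay are due to Hayashi, Kaikina and Naumkin~\cite{HKN}; see~\cite{BKL} for the real case. Pointwise estimates and bilinear normal forms go back to~\cite{ZH} and~\cite{Sha}.

What is new here is the reduction of the full wave-train problem to the marginal cubic interaction, with errors that can be controlled for all time, together with the instability and the slow decay that result from it.

\section{Choice of coordinates and local existence}\label{sec:local}

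From now on $C$ denotes a large and $\nu$ a small positive constant, both independent of $\eps$, $x$ and $t$. The functions $g_j$ satisfy
\begin{equation}\label{g}
g\le C\tau^{-1/2},\qquad \|g(t)\|_1\le C,\qquad g\le C\tau^{5/8}g_j,\qquad g_jg_l\le C\tau^{-9/8}g\quad(|j|\ne|l|).
\end{equation}
The last bound uses (H2): one of $|x+c_jt|$ and $|x+c_lt|$ is at least $\nu t$.

We call $\varrho(x,t)>0$ a \emph{weight} if, for some $q$,
\[
\varrho(x-y,s)\le C(1+|y|+t-s)^q\varrho(x,t),\qquad x,y\in\R,\quad 0\le s\le t .
\]
Sums and products of the $g_j$ and of powers of $\tau$ are weights. We write $w=O_i(\varrho)$ if $w$ and its first $i$ derivatives in $x$ are bounded by $C\varrho$, and $O=O_0$.

An integral operator is \emph{smoothing} if its kernel, with all derivatives, decays uniformly and faster than any power of the distance to the diagonal. Such an operator maps $O(\varrho)$ to $O_i(\varrho)$ for every $i$, and the analogous statement holds for bilinear operators. Fourier multipliers with symbols in $C_c^\infty$ are smoothing. Hence $w=O(\varrho)$ implies $w=O_i(\varrho)$ if $w$ is \emph{band-limited}, that is, if $\hat w(\zeta)=\int e^{-\ii\zeta x}w\,\de x$ is supported in a fixed compact set.

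\subsection{Mode filters}

Extend $Q_j,\tQ_j$ smoothly to eigenfunctions $Q_j(\zeta),\tQ_j(\zeta)\in X_{\xi_j+\zeta}$ with $\langle\tQ_j(\zeta),Q_j(\zeta)\rangle=1$, $Q_{-j}(\zeta)=\overline{Q_j(-\zeta)}$ and $\langle\tQ_0,e^{-\ii\zeta x}Q_0(\zeta)\rangle=1$.

Fix $\zeta_0>0$ so small that, for $|\zeta|\le8\zeta_0$, the critical eigenvalues remain simple and $\Re\lambda_j(\zeta)\le-\nu\zeta^2$. We also require that each sum of four of the $\xi_j$ is either zero or at distance more than $10\zeta_0$ from zero in $\R/\Z$. One more smallness condition follows~\eqref{symbol}. Choose even cut-off functions $\chi,\chi_1$, equal to one near $0$ and on $[-3\zeta_0,3\zeta_0]$, and supported in $(-\zeta_0,\zeta_0)$ and $(-4\zeta_0,4\zeta_0)$, respectively. Define the smoothing operators
\begin{align*}
T_jw(x)&=\frac1{2\pi}\int\chi(\zeta)e^{\ii\zeta x}\int\overline{\tQ_j(\zeta,y)}\cdot w(y)\,\de y\,\de\zeta,\\
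S_ja(x)&=\frac1{2\pi}\int\chi_1(\zeta)Q_j(\zeta,x)\hat a(\zeta)\,\de\zeta .
\end{align*}
They act on bounded functions through their kernels. For $w\in X_{\xi_j+\zeta}$ with $|\zeta|\le\frac12$ we have
\begin{equation}\label{Tbloch}
T_jw=\chi(\zeta)\langle\tQ_j(\zeta),w\rangle e^{\ii\zeta x},\qquad S_je^{\ii\zeta x}=\chi_1(\zeta)Q_j(\zeta).
\end{equation}
In particular, $T_0u_*'=1$ and $T_ju_*'=0$ for $j\ne0$. Let $\El_j$ be the multiplier with symbol $\chi_1\lambda_j$. Then $T_jL=(\ii\omega_j+\El_j)T_j$, and $\Pi=1-\sum_{j\in J}S_jT_j$ commutes with $L$.

\subsection{The phase}

For $u$ close to $u_*$ in $C_b^1$ we determine $\psi$ by
\begin{equation}\label{phase}
\psi=-T_0W,\qquad W=v-\psi u_*',\qquad v=u(\cdot+\psi)-u_* .
\end{equation}

\begin{lemma}\label{lem:phase}
If $\|u-u_*\|_{C^1}$ is small, \eqref{phase} has a unique small solution $\psi\in C_b$. It is real and band-limited, and $\|\psi\|_\infty\le C\|u-u_*\|_\infty$. Let $\|\cdot\|$ be the $L^1$-norm or the norm $\|(1+|x|)^{5/4}\,\cdot\,\|_\infty$. If $h\in C^1$, $\|h\|_\infty$ is small and $v_h=u(\cdot+h)-u_*$, then
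\begin{equation}\label{compare}
\|\psi-h\|+\|\psi_x\|+\sum_{j\ne0}\|T_jW\|\le C\big(\|v_h\|+\|h'\|\big).
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $W$ with respect to $\psi$ is $u_x(\cdot+\psi)-u_*'$, which is small. So~\eqref{phase} is solved by contraction. Next,
\begin{equation}\label{Wh}
W=v_h+b\,(\psi-h)-hu_*',\qquad |b|\le C\big(\|u-u_*\|_{C^1}+\|h\|_\infty\big).
\end{equation}
Write $h(y)=h(x)+\int_x^yh'$ under the kernels. This shows that $T_0(hu_*')-h$, $\partial_xT_0(hu_*')$ and $T_j(hu_*')$ for $j\ne0$ are bounded by the convolution of $|h'|$ with a rapidly decaying function. Now solve
\[
\psi-h+T_0\big(b(\psi-h)\big)=T_0(hu_*')-h-T_0v_h
\]
by a Neumann series, which converges both in $L^\infty$ and in $\|\cdot\|$. This bounds $\psi-h$. The other bounds follow from~\eqref{Wh}.
\end{proof}

We apply the lemma to a solution $u(t)$ and put $k=\psi_x$. By the chain rule, $U=u_*+v$ satisfies
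\[
U_t=\frac{(\psi_t+V)U_x}{1+k}+\frac{DU_{xx}}{(1+k)^2}-\frac{k_xDU_x}{(1+k)^3}+f(U).
\]
The linear part of the right-hand side is $Lv+(\partial_t-L)(\psi u_*')$. Therefore
\begin{equation}\label{W}
W_t=LW+\N(x,z),\qquad z=(v,v_x,v_{xx},k,k_x,\psi_t),
\end{equation}
where $\N$ is smooth, periodic in $x$ and $O(|z|^2)$. Its quadratic part is the symmetric bilinear form with
\begin{equation}\label{N2}
\begin{split}
\N_2(z,z)={}&\tfrac12f''(v,v)+\psi_tv_x-k(2Dv_{xx}+Vv_x)-k_xDv_x\\
&+k\big(3kDu_*''+3k_xDu_*'+kVu_*'-\psi_tu_*'\big).
\end{split}
\end{equation}
If $k=k_x=\psi_t=0$, its cubic part is $\frac16f'''(v,v,v)$. With $\Phi=-T_0\N$, equations~\eqref{phase} and~\eqref{W} give
\begin{equation}\label{psi}
\psi_t=\El_0\psi+\Phi,\qquad v=(\psi u_*'-S_0\psi)+\sum_{j\ne0}S_jT_jW+\Pi W .
\end{equation}

\subsection{The amplitudes}\label{sec:amp}

The symbols of $\El_0$ and of $u_*'-S_0$ vanish at $\zeta=0$. Hence $\El_0\psi=\mathcal Ck$ and $\psi u_*'-S_0\psi=\mathcal Pk$ with smoothing operators $\mathcal C$ and $\mathcal P$. We have $\mathcal C1=c_0$ and $\mathcal P1=\ii\partial_\zeta(e^{-\ii\zeta x}Q_0(\zeta))|_{\zeta=0}$. Differentiating the eigenvalue problem in $\zeta$ shows that $\mathcal P1$ is the function $P$ of~\eqref{PHK}.

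Let $a=(a_j)_{j\in J}$ have Fourier support in $[-\zeta_0,\zeta_0]$, with $a_0=k$. Put $v^0=\mathcal Pk$ and $v^j=e^{\ii\omega_jt}S_ja_j$ for $j\ne0$, and
\[
z^0=(v^0,v^0_x,v^0_{xx},k,k_x,\mathcal Ck),\qquad z^j=(v^j,v^j_x,v^j_{xx},0,0,0),\qquad z^{\rm lin}=\sum_{j\in J}z^j .
\]
A tuple of indices is \emph{pure} if all its entries have the same modulus, and \emph{mixed} otherwise. Let $\N^{\rm p}=\sum\N_2(z^l,z^{l'})$, summed over the ordered pure pairs. We remove $\N^{\rm p}$ from the equations for the Hopf modes.

For $a_l=e^{\ii\zeta x}$ and $a_{l'}=e^{\ii\zeta'x}$ we have
\[
\N_2(z^l,z^{l'})=e^{\ii(\omega_l+\omega_{l'})t}\nn_{ll'}(\zeta,\zeta'),\qquad \nn_{ll'}(\zeta,\zeta')\in X_{\xi_l+\xi_{l'}+\zeta+\zeta'} .
\]
Let $j\ne0$ and let $(l,l')$ be pure. If $\xi_l+\xi_{l'}\ne\xi_j$, then $T_j$ annihilates this term, and we put $\B_{jll'}=0$. Otherwise, $\B_{jll'}$ is the bilinear Fourier multiplier with symbol
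\begin{equation}\label{symbol}
\frac{\chi_1(\zeta)\chi_1(\zeta')\chi(\zeta+\zeta')\,\langle\tQ_j(\zeta+\zeta'),\nn_{ll'}(\zeta,\zeta')\rangle}
{\ii(\omega_l+\omega_{l'}-\omega_j)+\lambda_l(\zeta)+\lambda_{l'}(\zeta')-\lambda_j(\zeta+\zeta')} .
\end{equation}
By (H1) and (H3), $\theta_l+\theta_{l'}\ne\theta_j$. So the denominator does not vanish if $\zeta_0$ is small, and $\B_{jll'}$ is smoothing. Put
\[
\B_j(a,a')=\sum_{(l,l')\ \rm pure}e^{\ii(\omega_l+\omega_{l'}-\omega_j)t}\B_{jll'}(a_l,a'_{l'}).
\]
We define the amplitudes $a_j=A_j$, $j\ne0$, as the small solution of
\begin{equation}\label{A}
e^{-\ii\omega_jt}T_jW=A_j+\B_j(a,a).
\end{equation}
This solution exists by contraction, has Fourier support in $[-\zeta_0,\zeta_0]$, and satisfies $A_{-j}=\bar A_j$. Let $F_j=(\partial_t-\El_j)a_j$. By~\eqref{psi} and the choice~\eqref{symbol},
\begin{equation}\label{F}
F_0=\Phi_x,\qquad F_j+2\B_j(a,F)=e^{-\ii\omega_jt}T_j(\N-\N^{\rm p})\quad(j\ne0).
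\end{equation}
Finally, $z=z^{\rm lin}+z^{\rm rem}$, where
\begin{equation}\label{w}
z^{\rm rem}=(w,w_x,w_{xx},0,0,\Phi),\qquad w=\Pi W+\sum_{j\ne0}e^{\ii\omega_jt}S_j\B_j(a,a).
\end{equation}

\subsection{Local existence}

\begin{proposition}\label{prop:local}
For data~\eqref{data} with small $\eps$, the solution and the variables above exist until $u(t)$ leaves a fixed $C_b^1$-neighborhood of $u_*$. With respect to the supremum norm with weight $(1+|x|)^{5/4}$, the functions $\psi-h$ and $a_j$ are $C^1$ in time, and $v,v_x,v_{xx}$ are continuous in time. At $t=0$,
\[
v,\ \Pi W,\ a_j,\ \psi_t=O_4(\eps g),\qquad \psi-h=O(\eps g).
\]
If $h=0$, then $\int T_jW(0)\,\de x=M_j(v_0)+O(\eps^2)$ for $j\ne0$.
\end{proposition}

\begin{proof}
The function $u-u_*\circ(\mathrm{id}+h)^{-1}$ solves a semilinear parabolic system. Its initial value lies in the weighted $C^4$-space and its forcing in the weighted $C^3$-space, both of size $O(\eps)$. By standard theory~\cite{Lun} it exists as long as it is bounded, and it is continuous in weighted $C^3$, with $u_t$ continuous in weighted $C^1$. Differentiating~\eqref{phase} and~\eqref{A} in $t$ and using Neumann series gives the time regularity and the initial bound on $\psi_t$.

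The initial bounds on $\psi-h$, $k$ and $A_j$ follow from~\eqref{compare} and~\eqref{A}. Next, $v(x,0)=(u_*+v_0)(x+\sigma(x))-u_*(x)$, where $\sigma+h(\cdot+\sigma)=\psi$. This gives $\sigma=O_4(\eps g)$ and hence the bound on $v$. The bound on $\Pi W$ follows from~\eqref{psi}. The last claim follows from~\eqref{Wh}, since $\int T_j\phi\,\de x=M_j(\phi)$ for integrable $\phi$.
\end{proof}

\section{Illustration of the main ideas}\label{sec:ill}

This section is heuristic and is not used in the proofs. For $n=1$, the resonant terms form the system
\begin{equation}\label{toy}
k_t=d_0k_{xx}+c_0k_x+(\gamma_0k^2+\gamma|A|^2)_x,\qquad
A_t=d_1A_{xx}+c_1A_x+\alpha kA+\beta|A|^2A .
\end{equation}
To leading order $|A|^2$ is a function of $x+c_1t$. It forces the response $\mu|A|^2$ in $k$, where $\mu=\gamma/(c_1-c_0)$. The rest, $\tilde k=k-\mu|A|^2$, is concentrated near $x=-c_0t$. Thus $\alpha kA+\beta|A|^2A=\kappa|A|^2A+\alpha\tilde kA$, and the two factors of $\tilde kA$ move apart. If $A\approx m(t)\G_1$, integration in $x$ gives $\dot m\approx\Lambda|m|^2m/\tau$.

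Gaussian weights are not available. The packet deposits phase at the rate $s^{-1/2}$ at time $s$ along its path, and this wake has algebraic tails. Diffusion averages it over distances of order $\sqrt t$. Up to logarithms this produces a phase of size $t^{-1/2}\int_0^{\sqrt t}s^{-1/2}\de s\sim t^{-1/4}$.

The exponent $5/4$ in $g_j$ is small enough to accommodate the wake and a logarithmic loss in derivative estimates. It is large enough to make $g_0g_1$ integrable in space and time. The key point is that a source of size $\tau^{-9/8}g$, near \emph{any} of the rays $x=-c_lt$, produces a response bounded by the single weight $g_j$ in the $j$-th mode. It therefore suffices to compute the equation for $A_j$ modulo $\tau^{-9/8}g$.

\section{Reduction to the marginal interaction}\label{sec:red}

\subsection{Plan of proof}

Assume (H1)--(H3); no sign condition is imposed in this section. Put
\[
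\mu_j=\frac{\gamma_j}{c_j-c_0},\qquad \tilde k=k-\sum_{j=1}^n\mu_j|A_j|^2,
\]
and
\[
\eta(t)=\eps+\sup_{x\in\R,\ 0\le s\le t}\Big(\frac{|\tilde k|}{g_0}+\sum_{j=1}^n\frac{|A_j|}{g_j}+\frac{|v|+|v_x|+|v_{xx}|+|\psi_t|}{g}\Big)(x,s).
\]
By Proposition~\ref{prop:local}, $\eta$ is continuous and $\eta(0)\le C\eps$. While $\eta$ is small we have $\|\psi\|_\infty\le\|h\|_\infty+\|k\|_1\le C\eta$, and so $\|u-u_*\|_{C^1}\le C\eta$. Hence the solution persists as long as $\eta$ stays below a small constant.

\begin{proposition}\label{prop:key}
There is $\eta_0>0$ with the following property. For $j=1,\dots,n$ there are a complex $C^1$-function $m_j(t)$ and a continuous function $r_j(t)\ge0$ such that, with $b_j=|m_j|+r_j$ and whenever $\eta=\eta(t)\le\eta_0$,
\begin{gather}
\eta(t)\le C\Big(\eps+\max_j\sup_{s\le t}|m_j(s)|\Big),\label{K1}\\
\big|\dot m_j-\Lambda_j|m_j|^2m_j\tau^{-1}\big|\le Cb_j^2r_j\tau^{-1}+C\eta^2\tau^{-9/8},\label{K2}\\
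r_j(t)\le C\eta\tau^{-1/32}+C\eta\tau^{1/2}\int_0^t\frac{\min\{\eta,b_j(s)\}^2\,\de s}{(1+t-s)^{17/32}(1+s)^{31/32}} .\label{K3}
\end{gather}
Moreover, $|m_j|\le C\eta$ and
\begin{equation}\label{K4}
\|A_j-m_j\G_j\|_\infty\le Cr_j\tau^{-1/2}+C\eta\tau^{-1},\qquad
\Big|m_j-e^{-\ii\omega_jt}\int T_jW\,\de x\Big|\le C\eta^2 .
\end{equation}
\end{proposition}

Estimate~\eqref{K3} implies $r_j\le C\eta\tau^{-1/32}+C\eta^3$. Therefore
\begin{equation}\label{mass}
\big|\dot m_j-\Lambda_j|m_j|^2m_j\tau^{-1}\big|\le C\eta^5\tau^{-1}+C\eta^2\tau^{-33/32}.
\end{equation}

To prove the proposition we fix $t_*$ with $\eta:=\eta(t_*)\le\eta_0$ and estimate all quantities for $t\le t_*$. We first show that the amplitudes vary slowly. This lets us expand $\N$ to second and then to third order.

\subsection{Linear estimates}

\begin{lemma}\label{lem:stable}
Let $\varrho$ be a time-independent weight and $\phi=O_i(\varrho)$. Then $e^{tL}\Pi\phi$ is both $O_i(e^{-\nu t}\varrho)$ and $O_{i+1}(t^{-1/2}e^{-\nu t}\varrho)$. The constants depend on $\varrho$ only through the constants in the definition of a weight. The same holds for the semigroup generated by $D\partial_x^2+V\partial_x-C_0$, if $C_0$ is large.
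\end{lemma}

\begin{proof}
For $t\le1$, and for the second semigroup, this follows from the Gaussian bounds on parabolic fundamental solutions, applied to the differentiated equations.

For $t\ge1$, the kernel of $e^{tL}\Pi$ is the integral over $\xi\in\R/\Z$ of the kernels of $e^{tL(\xi)}\Pi$. Conjugate these operators by $e^{\ii\xi x}$. Locally in $\xi$, each is a Dunford integral over a contour in $\Re\lambda\le-2\nu$, plus the critical spectral projections multiplied by $(1-\chi)e^{t(\ii\omega_j+\lambda_j)}$. On the support of $1-\chi$ we have $\Re\lambda_j\le-2\nu$. So the conjugated kernels and all their derivatives in $\xi$, $x$ and $y$ are $O(e^{-\nu t})$. Integration by parts in $\xi$ bounds the kernel of $e^{tL}\Pi$ and its derivatives by $C_qe^{-\nu t}(1+|x-y|)^{-q}$ for every $q$.
\end{proof}

The exponential absorbs the factor $(1+t-s)^q$ in the definition of a weight. Hence the associated Duhamel integrals map $O_i(\varrho)$ to $O_{i+1}(\varrho)$, also for time-dependent weights.

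Define $G_j$ and $\Gamma_j$ by $\hat G_j=\chi_1e^{t\lambda_j}$ and $\hat\Gamma_j=\chi e^{t\lambda_j}$. Convolution with $G_j(t)$ is the solution operator of $\partial_t-\El_j$ on functions with Fourier support in $[-3\zeta_0,3\zeta_0]$. On the support of $\chi_1$ we have $|\partial_\zeta^qe^{t(\lambda_j-\ii c_j\zeta)}|\le C\tau^{q/2}e^{-\nu t\zeta^2/2}$. Integration by parts in $\zeta$, and Taylor expansion of $\lambda_j$, give
\begin{equation}\label{G}
\begin{gathered}
|\partial_x^iG_j|+|\partial_x^i\Gamma_j|\le C_{i,q}\,\tau^{-(i+1)/2}\Big(1+\frac{|x+c_jt|}{\sqrt\tau}\Big)^{-q},\\
\|G_j-\G_j\|_\infty+\|\Gamma_j-\G_j\|_\infty\le C\tau^{-1}.
\end{gathered}
\end{equation}
Put $\I_j^i[F]=\int_0^t|\partial_x^iG_j(t-s)|*F(s)\,\de s$.

\begin{lemma}\label{lem:conv}
For $0\le j\le n$, $1\le l\le n$ and $i=0,1$,
\begin{gather}
|G_j(t)|*g(0)+\I_j^0[\tau^{-9/8}g]+\I_j^1[\tau^{-1/2}g_j+\tau^{-7/8}g]\le Cg_j,\label{conv1}\\
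\I_0^i[\tau^{-3/4}g_0+\tau^{-1/2}g_l]\le C\tau^{-1/4-i/2}.\label{conv2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi_\rho(x)=\rho^{-1}(1+|x|/\rho)^{-5/4}$. If $\rho\ge\rho'$, then $\phi_\rho*\phi_{\rho'}\le C\phi_\rho$. Indeed, the convolution is at most $C/\rho$. For $|x|\ge\rho$, one factor is evaluated at a point of modulus at least $|x|/2$, where it is at most $C\rho^{1/4}|x|^{-5/4}$. Consequently, for $0\le j,l\le n$ and with $y=x+c_jt$,
\[
|\partial_x^iG_j(t-s)|*g_l(s)\le\frac{Cp(s)}{\sqrt\tau\,(1+t-s)^{i/2}},\qquad
p(s)=\Big(1+\frac{|y+(c_l-c_j)s|}{\sqrt\tau}\Big)^{-5/4}.
\]
Note that $g_j=\tau^{-1/2}p(0)$. If $l\ne j$, then
\begin{equation}\label{p}
\int_0^tp\,\de s\le C\tau^{1/2},\qquad \int_0^t\big((1+s)^{-1/2}+(1+t-s)^{-1/2}\big)p\,\de s\le C\tau^{1/4}.
\end{equation}
The second bound follows from the first by treating the intervals of length $\sqrt\tau$ at both ends separately.

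We prove~\eqref{conv1}. If $|y|\le\sqrt\tau$ or $|c_l-c_j|s\le|y|/2$, then $p(s)\le Cp(0)$. This covers the case $l=j$. These times contribute at most $Cg_j$, because $(1+s)^{-9/8}$ and $(1+t-s)^{-1/2}(1+s)^{-1/2}$ have bounded integrals over $[0,t]$.

For the remaining times, $\sqrt\tau<|y|\le Cs\le C\tau$, and so $p(0)\ge\nu\tau^{5/8}|y|^{-5/4}$. By~\eqref{p}, the integrals over these times satisfy
\begin{align*}
\int(1+s)^{-9/8}p\,\de s&\le C|y|^{-9/8}\tau^{1/2}\le Cp(0),\\
\int(1+t-s)^{-1/2}(1+s)^{-7/8}p\,\de s&\le C|y|^{-7/8}+C\tau^{-5/8}\le Cp(0).
\end{align*}
In the second line we split the integral at $s=t/2$. This proves~\eqref{conv1}.

In~\eqref{conv2}, use $p\le1$ for the source $g_0$. For the source $g_l$ use~\eqref{p}, together with
$(1+s)^{-1/2}(1+t-s)^{-1/2}\le C\tau^{-1/2}\big((1+s)^{-1/2}+(1+t-s)^{-1/2}\big)$ when $i=1$.
\end{proof}

\subsection{Regularity and first nonlinear estimates}

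The functions $k$, $A_j$ and $\psi_t$ are band-limited. So, for every $i$,
\begin{equation}\label{first}
k=O_i(\eta g_0+\eta^2g^2),\qquad A_j=O_i(\eta g_j),\qquad \psi_t=O_i(\eta g).
\end{equation}
Let $X(\cdot,t)$ be the inverse of $\mathrm{id}+\psi(\cdot,t)$. The function $\mathring v=v\circ X=u-u_*(X)$ solves the semilinear equation
\[
(\partial_t-D\partial_x^2-V\partial_x)\mathring v=f(u_*(X)+\mathring v)-f(u_*(X))+\mathrm{Res}.
\]
The residual $\mathrm{Res}$ of $u_*(X)$ in~\eqref{RD} vanishes when $X_x\equiv1$ and $X_t\equiv0$. By~\eqref{first} it is $O_3(\eta g)$. We know that $\mathring v=O_2(\eta g)$ and $\mathring v(0)=O_4(\eps g)$. Add $C_0\mathring v$ to both sides and apply Lemma~\ref{lem:stable} twice. This gives $v=O_4(\eta g)$, and hence $\N=O_2(\eta^2g^2)$.

Since $(\partial_t-L)\Pi W=\Pi\N$, Lemma~\ref{lem:stable} and~\eqref{w} yield
\begin{equation}\label{wcrude}
w,\ \Phi=O_3\big((\eps+\eta^2)\tau^{-1/2}g\big),\qquad z^{\rm rem}=O_1(\eta\tau^{-1/2}g).
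\end{equation}
By~\eqref{g} and~\eqref{first}, the mixed terms $\N_2(z^l,z^{l'})$ are $O_1(\eta^2\tau^{-1}g)$. The same is true of all terms that are at least cubic or contain $z^{\rm rem}$. Thus
\begin{equation}\label{Ncrude}
\N-\N^{\rm p}=O_1(\eta^2\tau^{-1}g).
\end{equation}
Solving~\eqref{F} by a Neumann series gives $F_j=O(\eta^2\tau^{-1/2}g)$ for all $j$. Inserting this into~\eqref{F} again, we obtain
\begin{equation}\label{Fcrude}
F_j=O(\eta^2\tau^{-1}g),\qquad j\ne0 .
\end{equation}

\subsection{Slow variation of the amplitudes}

We use Duhamel's formula with~\eqref{G}. For $s\le t/2$ we use the $L^1$-norm of the source, and for $s\ge t/2$ its $L^\infty$-norm. For $j\ne0$ and $i=1,2$, \eqref{Fcrude} gives
\begin{align*}
\|\partial_x^iA_j\|_\infty&\le C\eta\tau^{-(i+1)/2}\Big(1+\int_0^{t/2}\frac{\de s}{1+s}\Big)+C\eta\tau^{-3/2}\int_{t/2}^t\frac{\de s}{(1+t-s)^{i/2}}\\
&\le C\eta\tau^{-(i+1)/2}\log(2+t).
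\end{align*}
For $k$ we move the derivative in $F_0=\Phi_x$ onto the kernel. Since $\Phi=O(\eta^2g^2)$,
\[
\|k_x\|_\infty\le C\eta\tau^{-1}+C\eta\tau^{-3/2}\int_0^{t/2}\frac{\de s}{\sqrt{1+s}}+C\eta\tau^{-1}\int_{t/2}^t\frac{\de s}{1+t-s}\le C\eta\tau^{-1}\log(2+t).
\]
As $\partial_ta_j=\El_ja_j+F_j$ and $\lambda_j(0)=0$, we conclude that
\begin{equation}\label{slow}
\|\partial_xa_j\|_\infty+\|\partial_ta_j\|_\infty\le C\eta\tau^{-7/8}\quad(j\in J),\qquad
\|\partial_x^2A_j\|_\infty\le C\eta\tau^{-11/8}\quad(j\ne0).
\end{equation}
Higher $x$-derivatives obey the same bounds, because the amplitudes are band-limited.

Consider a product of two amplitudes evaluated at points $(x-y_1,s)$ and $(x-y_2,s)$ with $s\le t$. By~\eqref{first} and~\eqref{slow}, it differs from the product at $(x,t)$ by at most
\[
C(1+|y_1|+|y_2|+t-s)^q\,\eta^2\tau^{-7/8}g(x,t).
\]
Derivatives of the product obey the same bound. For three factors, $\eta^2\tau^{-7/8}$ is replaced by $\eta^3\tau^{-11/8}$.

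We may therefore pull products of amplitudes out of smoothing operators, at the cost of an error $O_i(\eta^2\tau^{-7/8}g)$ for two factors and $O_i(\eta^3\tau^{-11/8}g)$ for three. We call this \emph{freezing}. It also applies to the Duhamel integral of $e^{tL}\Pi$: to estimate the error at a point $x$, use Lemma~\ref{lem:stable} with the weight $y\mapsto(1+|y-x|)^q$.

\subsection{Expansion to second order}

Write $\nn_{ll'}=\nn_{ll'}(0,0)$. For $l,l'\ne0$, \eqref{N2} gives
\begin{equation}\label{nn}
\nn_{ll'}=\tfrac12f''(Q_l,Q_{l'}),\qquad 2\nn_{0l}=f''(P,Q_l)-2DQ_l''-(V-c_0)Q_l' .
\end{equation}
By~\eqref{Ncrude} and freezing,
\begin{equation}\label{Nexp}
\N=\sum_{(l,l')\ \rm pure}e^{\ii(\omega_l+\omega_{l'})t}a_la_{l'}\nn_{ll'}+O_1(\eta^2\tau^{-7/8}g).
\end{equation}
Apply $-T_0$ and freeze. With $\gamma_0=-\langle\tQ_0,\nn_{00}\rangle$ and $\gamma_l'=-\langle\tQ_0,\nn_{ll}\rangle$, we find
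\begin{equation}\label{Phi}
\Phi=\gamma_0k^2+\sum_{l=1}^n\Big(\gamma_l|A_l|^2+2\Re\big(\gamma_l'e^{2\ii\omega_lt}A_l^2\big)\Big)+O_1(\eta^2\tau^{-7/8}g).
\end{equation}
Note that $\gamma_l'=0$ unless $2\xi_l=0$. From~\eqref{slow} and~\eqref{Phi} we also get
\begin{equation}\label{F0}
F_0=\Phi_x=O(\eta^2\tau^{-7/8}g).
\end{equation}

Next insert~\eqref{Nexp} into Duhamel's formula for $\Pi W$. Consider one term of the sum, and let $(\xi,\omega)=\theta_l+\theta_{l'}$. On $X_\xi$, the operator $\Pi$ is the spectral projection complementary to those $Q_j$ with $\xi_j=\xi$. After freezing, this term contributes $e^{\ii\omega t}a_la_{l'}$ times
\[
\int_0^te^{-\ii\omega s}e^{sL}\Pi\nn_{ll'}\,\de s=(\ii\omega-L)^{-1}\Pi\nn_{ll'}+O_2(e^{-\nu t}),
\]
where the inverse is taken on the range of $\Pi$. By~\eqref{symbol}, the sum over $j$ in~\eqref{w} adds
\[
\sum_{j\ne0,\ \xi_j=\xi}\frac{\langle\tQ_j,\nn_{ll'}\rangle}{\ii(\omega-\omega_j)}\,Q_j .
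\]
Together these give $(\ii\omega-L)^{-1}$ applied to $\nn_{ll'}-\langle\tQ_0,\nn_{ll'}\rangle u_*'$, the solution being taken orthogonal to $\tQ_0$. Comparing with~\eqref{PHK}, we obtain, for some smooth periodic $H_0$,
\begin{equation}\label{wexp}
w=k^2H_0+\sum_{l=1}^n\Big(|A_l|^2H_l+2\Re\Big[e^{2\ii\omega_lt}A_l^2\Big(K_l+\frac{\gamma_l'}{2\ii\omega_l}u_*'\Big)\Big]\Big)+O_2(\eta\tau^{-7/8}g).
\end{equation}

\subsection{Expansion to third order}

We write $\doteq$ for equality modulo $O(\eta^2\tau^{-9/8}g)$. Let $j\ge1$. By~\eqref{Fcrude} and~\eqref{F0} we have $\B_j(a,F)\doteq0$. By~\eqref{F}, it remains to compute $\N-\N^{\rm p}$. In view of~\eqref{wcrude}, three groups of terms contribute.

\begin{itemize}
\item The mixed terms $\N_2(z^l,z^{l'})$. Those with $l,l'\ne0$ are negligible by~\eqref{g}. In the others we substitute $k=\tilde k+\sum_l\mu_l|A_l|^2$. The contribution of $\tilde k=O(\eta g_0)$ is again negligible by~\eqref{g}.
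\item The term $2\N_2(z^{\rm lin},z^{\rm rem})$. Here we substitute~\eqref{Phi} and~\eqref{wexp}. Their remainders contribute $O(\eta^2\tau^{-11/8}g)$.
\item The cubic Taylor term of $\N$, evaluated at $z^{\rm lin}$.
\end{itemize}

After freezing, $\N-\N^{\rm p}$ is thus, modulo negligible terms, a finite sum of monomials
\[
e^{\ii(\omega_l+\omega_{l'}+\omega_{l''})t}a_la_{l'}a_{l''}\phi,\qquad \phi\in X_{\xi_l+\xi_{l'}+\xi_{l''}}\ \text{smooth}.
\]
Mixed monomials are $O(\eta^3\tau^{-3/2}g)$ and can be dropped. By (H1) and (H3), the only pure monomial with $\theta_l+\theta_{l'}+\theta_{l''}=\theta_j$ is $|A_j|^2A_j$. By~\eqref{N2}, \eqref{Phi} and~\eqref{wexp}, its coefficient is
\begin{equation}\label{coef}
\begin{split}
&2\mu_j\nn_{0j}+f''(Q_j,H_j)+f''(\bar Q_j,K_j)+\gamma_jQ_j'+\tfrac12f'''(Q_j,Q_j,\bar Q_j)\\
&\qquad+\gamma_j'\Big(\bar Q_j'+\frac{f''(u_*',\bar Q_j)}{2\ii\omega_j}\Big).
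\end{split}
\end{equation}
Differentiating $L\bar Q_j=-\ii\omega_j\bar Q_j$ in $x$ gives $f''(u_*',\bar Q_j)=-(\ii\omega_j+L)\bar Q_j'$. So the second line of~\eqref{coef} is orthogonal to $\tQ_j$. By~\eqref{nn}, the pairing of $\tQ_j$ with~\eqref{coef} equals $\mu_j\alpha_j+\beta_j=\kappa_j$.

Now apply $e^{-\ii\omega_jt}T_j$ and freeze once more. Each of the other pure monomials is either annihilated by $T_j$, because its Bloch number differs from $\xi_j$, or has a frequency different from $\omega_j$. Hence
\[
F_j\doteq\kappa_j|A_j|^2A_j+\sum\sigma e^{\ii\Omega t}a_la_{l'}a_{l''},
\]
a finite sum with constants $\sigma\in\mathbb C$ and $\Omega\ne0$ depending on the term. Define
\[
B_j=A_j-\sum\frac{\sigma}{\ii\Omega}e^{\ii\Omega t}a_la_{l'}a_{l''}.
\]
Its Fourier support lies in $[-3\zeta_0,3\zeta_0]$. By~\eqref{slow}, and by freezing with $\El_j1=0$, we have $(\partial_t-\El_j)(a_la_{l'}a_{l''})\doteq0$. Moreover, by~\eqref{g},
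\begin{equation}\label{BA}
B_j-A_j=O(\eta^3\tau^{-1}g)=O(\eta^3g_j).
\end{equation}
We arrive at the scalar equation
\begin{equation}\label{B}
(\partial_t-\El_j)B_j=\kappa_j|B_j|^2B_j+E_j,\qquad E_j=O(\eta^2\tau^{-9/8}g).
\end{equation}

\subsection{Estimates on the wave number}

Since $\chi_1(\lambda_l-\ii c_l\zeta)/\zeta^2$ is smooth, \eqref{Fcrude} and~\eqref{slow} give
\[
\partial_t|A_l|^2=c_l\partial_x|A_l|^2+O(\eta^2\tau^{-11/8}g),\qquad
\El_0|A_l|^2=c_0\partial_x|A_l|^2+\partial_xO(\eta^2\tau^{-7/8}g).
\]
By the choice of $\mu_l$, subtracting $\mu_l|A_l|^2$ from $k$ therefore cancels the term $\gamma_l\partial_x|A_l|^2$ in $\Phi_x$. To cancel the oscillating terms, put
\[
\varphi=2\Re\sum_{l=1}^n\frac{\gamma_l'}{2\ii\omega_l}e^{2\ii\omega_lt}A_l^2 .
\]
Then
\begin{equation}\label{varphi}
(\partial_t-\El_0)\varphi=2\Re\sum_{l=1}^n\gamma_l'e^{2\ii\omega_lt}A_l^2+O(\eta^2\tau^{-7/8}g),
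\end{equation}
and $\varphi_x=O(\eta^2\tau^{-7/8}g)=O(\eta^2g_0)$. Using~\eqref{Phi}, and~\eqref{first} for $k^2$, we obtain
\[
(\partial_t-\El_0)(\tilde k-\varphi_x)=\partial_xO\big(\eta^2\tau^{-1/2}g_0+\eta^2\tau^{-7/8}g\big)+O(\eta^2\tau^{-11/8}g).
\]
Duhamel's formula and~\eqref{conv1} yield
\begin{equation}\label{kfinal}
\tilde k=O\big((\eps+\eta^2)g_0\big).
\end{equation}

\subsection{Estimates on the Hopf modes}

We drop the index $j$ except on $g_j$. Define
\[
m=\int B\,\de x,\qquad R=B-m\Gamma,\qquad r=\|\hat R\|_\infty+\tau^{1/2}\|\hat R\|_1 .
\]
Then $|m|\le C\eta$ and $\|B\|_\infty\le C\tau^{-1/2}\min\{\eta,b\}$. The bounds~\eqref{K4} follow from~\eqref{A}, \eqref{G} and~\eqref{BA}. For integrable $\phi$ put $\phi^\circ=\phi-\Gamma\int\phi\,\de x$. By~\eqref{B},
\begin{equation}\label{R}
\dot m=\int\big(\kappa|B|^2B+E\big)\,\de x,\qquad (\partial_t-\El)R=\kappa(|B|^2B)^\circ+E^\circ .
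\end{equation}

\paragraph{Pointwise estimate.}
The function $(|B|^2B)^\circ$ has integral zero and is $O(\eta^3g_j^3)$. Integrating it from $-\infty$ if $x+ct<0$, and from $+\infty$ otherwise, we can write it as $\partial_xO(\eta^3\tau^{-1/2}g_j)$. Also $E^\circ=O(\eta^2\tau^{-9/8}g)$ and $R(0)=O(\eps g)$. So~\eqref{conv1} gives $R=O((\eps+\eta^2)g_j)$. By~\eqref{BA},
\begin{equation}\label{Afinal}
A_j=O\big((\eps+|m_j|+\eta^2)g_j\big).
\end{equation}

\paragraph{Decay of the remainder.}
We have $|e^{-\ii\zeta x}-\hat\Gamma(\zeta,s)|\le C\min\{1,|\zeta|(|x+cs|+\sqrt{1+s})\}$. Hence, at time $s$,
\[
|\widehat{\phi^\circ}(\zeta)|\le C|\zeta|^{1/16}\int\big(|x+cs|+\sqrt{1+s}\big)^{1/16}|\phi|\,\de x .
\]
Up to a constant, the integral on the right is at most
\[
\eps\ \text{ for }\phi=B(0),\qquad \eta^2(1+s)^{-17/16}\ \text{ for }\phi=E,\qquad
\frac{\eta\min\{\eta,b\}^2}{(1+s)^{31/32}}\ \text{ for }\phi=|B|^2B .
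\]
The function $|\zeta|^{1/16}\hat G(\zeta,t-s)$ has $L^1$-norm at most $C(1+t-s)^{-17/32}$. Its $L^\infty$-norm is at most $C\tau^{1/2}(1+t-s)^{-17/32}$. Duhamel's formula for $\hat R$ now gives~\eqref{K3}, because
\[
\int_0^t(1+t-s)^{-17/32}(1+s)^{-17/16}\,\de s\le C\tau^{-17/32}.
\]

\paragraph{Equation for the mass.}
By the Hausdorff--Young inequality, $\|R\|_3\le Cr\tau^{-1/3}$. H\"older's inequality then gives
\[
\Big|\int|B|^2B\,\de x-|m|^2m\int|\Gamma|^2\Gamma\,\de x\Big|\le Cb^2r\tau^{-1}.
\]
By~\eqref{G}, replacing $\Gamma$ by $\G$ changes the last integral by $O(\tau^{-3/2})$. Finally,
\[
\int|\G|^2\G\,\de x=\frac1{(4\pi\tau)^{3/2}|d|\sqrt d}\int e^{-(2/d+1/\bar d)x^2/(4\tau)}\,\de x=\frac1{4\pi\tau|d|\sqrt{2+d/\bar d}} .
\]
Together with~\eqref{R}, this proves~\eqref{K2}.

\subsection{Conclusion}

Recall that $v=\sum_jv^j+w$ and $\psi_t=\mathcal Ck+\Phi$. Thus~\eqref{wcrude}, \eqref{kfinal} and~\eqref{Afinal} bound every term in the definition of $\eta$, and give
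\[
\eta\le C\Big(\eps+\max_j\sup_{s\le t_*}|m_j(s)|+\eta^2\Big).
\]
For small $\eta_0$ this implies~\eqref{K1}, which completes the proof of Proposition~\ref{prop:key}. \hfill$\Box$

\section{Proof of Theorem~\ref{thm1}}\label{sec:p1}

\subsection{Global existence}

Suppose that $\eta=\eta(t)\le\eta_0$. Since $\Re\Lambda_j<0$, estimate~\eqref{mass} gives
\[
\frac{\de}{\de s}|m_j(s)|\le C\eta^2(1+s)^{-33/32}
\]
at those times $s\le t$ where $|m_j(s)|$ exceeds a fixed multiple of $\eta^{5/3}$. Therefore $\sup_{s\le t}|m_j(s)|\le C(\eps+\eta^{5/3})$. By~\eqref{K1},
\[
\eta(t)\le C\big(\eps+\eta(t)^{5/3}\big).
\]
For small $\eps$, continuous induction shows that the solution is global and that $\eta(t)\le C\eps$ for all $t$. This proves (i).

\subsection{Logarithmic decay}

Fix $j$ and drop the index. Put $\ell(t)=(\eps^{-2}+\log\tau)^{-1/2}$. Then $\dot\ell=-\ell^3/(2\tau)$, and
\[
\ell(s)^2\le\Big(1+\log\frac{1+t}{1+s}\Big)\ell(t)^2,\qquad 0\le s\le t .
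\]
Let $K_*$ be large, and suppose that $b\le K_*\ell$ on $[0,t]$. This holds initially. By~\eqref{K3},
\begin{equation}\label{rdecay}
r\le C\eps\tau^{-1/32}+C\eps K_*^2\ell^2 .
\end{equation}
By~\eqref{K2}, the locally Lipschitz function $y=|m|/\ell$ satisfies, almost everywhere,
\[
\dot y=\frac{\ell^2}\tau\Big(\frac y2-|\Re\Lambda|y^3\Big)+e,\qquad |e|\le C\eps K_*^4\frac{\ell^3}\tau+C\frac{\eps^2}{\ell\,\tau^{33/32}} .
\]
Since $\int_0^\infty\ell^3\tau^{-1}\de t=2\eps$, we have $\int|e|\,\de t\le C\eps$ as soon as $K_*^4\eps\le1$. Let $y_*=(2|\Re\Lambda|)^{-1/2}$. The first term in $\dot y$ pushes $y$ toward $y_*$, so
\begin{equation}\label{ybounds}
\min\{y(0),y_*\}-C\eps\le y\le\max\{y(0),y_*\}+C\eps .
\end{equation}
As $y(0)\le C$, estimates~\eqref{rdecay} and~\eqref{ybounds} give $b\le C\ell$ with $C$ independent of $K_*$. Choosing $K_*=2C$ shows that the bound holds for all time.

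Next, $\frac{\de}{\de t}|y-y_*|\le-\nu\ell^2\tau^{-1}y|y-y_*|+|e|$. Hence $|y-y_*|$ converges, and therefore so does the continuous function $y$. Since $\int_0^\infty\ell^2\tau^{-1}\de t=\infty$, its limit is $0$ or $y_*$. By~\eqref{ybounds}, the limit is $y_*$ if $|m(0)|\ge C\eps^2$ with $C$ large. If $h=0$, then $m_j(0)=M_j(v_0)+O(\eps^2)$ by~\eqref{K4} and Proposition~\ref{prop:local}.

Finally, \eqref{wcrude} and~\eqref{slow} give
\[
v=kP+2\Re\sum_{j=1}^ne^{\ii\omega_jt}A_jQ_j+O(\eps\tau^{-7/8}).
\]
By~\eqref{K4} and~\eqref{rdecay}, $\|A_j-m_j\G_j\|_\infty\le C\eps\tau^{-1/2}/\log(2+t)$. This proves (ii).

\subsection{Localized perturbations}

Let $h=0$, so that $\psi(0)=O(\eps g)$. Put $Y(t)=\sup_{s\le t}(1+s)^{3/4}\|k(s)\|_\infty$. Then $k^2\le C\eps Y\tau^{-3/4}g$, and~\eqref{Phi} yields
\[
|\Phi|\le C\eps(\eps+Y)\Big(\tau^{-3/4}g_0+\tau^{-1/2}\sum_{l=1}^ng_l\Big).
\]
Apply~\eqref{conv2} to Duhamel's formula for $\psi_t=\El_0\psi+\Phi$. This gives
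\[
\|\partial_x^i\psi\|_\infty\le C\eps(1+Y)\tau^{-1/4-i/2},\qquad i=0,1 .
\]
The case $i=1$ shows that $Y\le C\eps$. The case $i=0$, together with (i), gives the upper bound in (iii).

For the lower bound let $n=1$; constants may now depend on the solution. Since $g^{5/6}$ is integrable in $x$,
\[
\|k^2\|_1\le C\|k\|_\infty^{7/6}\|g^{5/6}\|_1\le C\tau^{-7/8+1/12}=C\tau^{-19/24}.
\]
By~\eqref{Phi} and~\eqref{varphi}, $(\partial_t-\El_0)(\psi-\varphi)-\gamma_1|A_1|^2$ has $L^1$-norm $O(\tau^{-19/24})$. Also $\varphi=O(\tau^{-1})$. By~\eqref{G}, replacing $G_0$ by $\G_0$ in the term with $|A_1|^2$ costs $O(\tau^{-1/2}\log(2+t))$. Hence
\[
\psi(t)=\gamma_1\int_0^t\G_0(t-s)*|A_1(s)|^2\,\de s+O(\tau^{-7/24}).
\]
The integrand is nonnegative. Evaluate at $x=-c_0t$, and keep only the points $(y,s)$ with $\sqrt t\le s\le2\sqrt t$ and $|y+c_1s|\le\sqrt s$. For large $t$, the kernel is at least $\nu t^{-1/2}$ there, and $|A_1|^2\ge\nu/(s\log s)$ by (ii). This region has area of order $t^{3/4}$. We obtain
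\[
|\psi(-c_0t,t)|\ge\nu\,t^{-1/4}/\log t .
\]
Now $(u-u_*)(x+\psi,t)=-\psi u_*'+O(\tau^{-1/2})$ and $\psi_x=O(\tau^{-1/2})$. Evaluating at a maximum of $|u_*'|$ within one period of $-c_0t$ proves (iii). \hfill$\Box$

\section{Proof of Theorem~\ref{thm2}}\label{sec:p2}

Constants may depend on $\phi$. Here $h=0$, and $\eps$ is a fixed multiple of $\delta$. Let $J_+$ be the set of $j\ge1$ with $\Re\Lambda_j>0$, and put
\[
\Lambda_*=\min_{j\in J_+}\Re\Lambda_j,\qquad y=\max_{j\in J_+}|m_j| .
\]
By~\eqref{K4} and Proposition~\ref{prop:local}, $y(0)\ge\nu\eps$ for small $\delta$.

We choose $K_*$ large, then $\eta_1\le\eta_0$ small depending on $K_*$, and finally $\delta$ small. Let $[0,t_1)$ be the maximal interval on which $\eta<K_*y$ and $\eta<\eta_1$. On this interval $0<y\le C\eta_1$, and~\eqref{mass} gives, almost everywhere,
\begin{equation}\label{growth}
\dot y\ge\frac{\Lambda_*y^3}{2\tau}-\frac{CK_*^2y^2}{\tau^{33/32}} .
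\end{equation}
Dividing by $y$ and integrating shows that $y(s)\le2y(t)$ for $s\le t<t_1$. In particular, $\eps\le Cy(t)$. Integrating~\eqref{growth} itself then gives
\[
\int_0^t\frac{y(s)^3}{1+s}\,\de s\le Cy(t).
\]
For $j\notin J_+$, the cubic term in~\eqref{mass} does not increase $|m_j|$. Hence
\[
|m_j(t)|\le C\eps+CK_*^5\eta_1^2y(t)+CK_*^2\eta_1y(t)\le Cy(t).
\]
The last constant is independent of $K_*$ if $\eta_1$ is small enough. By~\eqref{K1}, $\eta\le Cy\le\frac12K_*y$. So the interval can end only with $\eta(t_1)=\eta_1$.

Dividing~\eqref{growth} by $y^3$ and integrating, we find
\[
\Lambda_*\log\tau\le y(0)^{-2}+CK_*^2y(0)^{-1}\le C\delta^{-2},\qquad t<t_1 .
\]
Thus $t_1\le e^{C/\delta^2}$ and $y(t_1)\ge\eta_1/K_*$. By~\eqref{K4}, for some $j\in J_+$,
\[
\|T_jW(t_1)\|_1\ge\frac{\eta_1}{K_*}-C\eta_1^2\ge\frac{\eta_1}{2K_*} .
\]
Now let $h\in C^1$ be any competitor in the definition of $\dist(u(t_1))$. Either $\|h\|_\infty$ exceeds the fixed threshold of Lemma~\ref{lem:phase}, or~\eqref{compare} gives $\|v_h\|_1+\|h'\|_1\ge\nu\eta_1/K_*$. In both cases we have a lower bound independent of $\delta$. \hfill$\Box$

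\section{Proof of Theorem~\ref{thm3}}\label{sec:p3}

Take $J=\{0,1\}$. Complex conjugation maps $X_{1/2+\zeta}$ to $X_{1/2-\zeta}$. So $d_1$ is real, and we can choose $Q_1(-\zeta)=\overline{Q_1(\zeta)}$. Then $T_1$ and $S_1$ preserve real functions. We describe the changes in~\S\S\ref{sec:local} and~\ref{sec:red}.

Both pure pairs, $(0,0)$ and $(1,1)$, have Bloch number zero. Hence $\B_1=0$, and $A_1=T_1W$ is real. The estimates up to and including~\eqref{Nexp} are unchanged. The sum in~\eqref{Nexp} is now $k^2\nn_{00}+\frac12A_1^2f''(Q_1,Q_1)$. With the same remainders as before, \eqref{Phi} and~\eqref{wexp} have the leading terms
\[
\gamma_0k^2+\gamma_1A_1^2\qquad\text{and}\qquad k^2H_0+A_1^2H_1 ,
\]
and we take $\varphi=0$. The pure cubic monomials are $k^3$, which $T_1$ annihilates, and $A_1^3$. The coefficient of $A_1^3$ is
\[
2\mu_1\nn_{01}+f''(Q_1,H_1)+\gamma_1Q_1'+\tfrac16f'''(Q_1,Q_1,Q_1),
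\]
whose pairing with $\tQ_1$ is $\kappa_1$. Thus~\eqref{B} holds with $B_1=A_1$. The rest of~\S\ref{sec:red}, and \S\S\ref{sec:p1} and~\ref{sec:p2}, apply as written, with $v=\mathcal Pk+S_1A_1+w$. \hfill$\Box$

\section{Future outlook}\label{sec:out}

\paragraph{Degenerate cases.} We do not treat the case where the largest of the $\Re\Lambda_j$ is zero, in which quintic terms should matter. Nor do we treat equal group velocities. These occur robustly for reflection-symmetric patterns with $2\xi_1=0$, and the term $kA$ is then relevant.

\paragraph{Beyond the instability.} Theorem~\ref{thm2} concerns an $L^1$-type distance, and we make no claim about instability in $L^\infty$. When $m_j$ reaches size one, the packet is still broad and has small amplitude. Its further evolution is no longer perturbative. If $\Re\kappa_j<0<\Re\Lambda_j$, one may expect it to keep decaying in $L^\infty$ with a mass of order one.

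\paragraph{Specific models.} For the complex Ginzburg--Landau equation, \eqref{PHK} reduces to linear algebra with $2\times2$ matrices. We have not determined the sign of $\Re\Lambda_1$ along its short-wave boundary. For other models, $\Lambda_1$ can be computed from periodic boundary value problems alongside a numerical continuation of the Busse balloon.

\end{document}
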